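\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clX}{\mathcal{X}}
\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}

\begin{document}

\title{Crystallographic Phase Retrieval up to Density One Half\\ on Every Periodic Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a real $K$-sparse signal on a periodic grid of $N$ points from the magnitudes of its Fourier transform, when the support is unknown. Bendory and Edidin conjectured that almost all such signals are determined, up to sign, shift and reflection, as long as $K/N\le 1/2$. We prove that $1/2$ is the critical density. For every fixed dimension and every $\eps>0$, if $\eps N\le K\le(1/2-\eps)N$ and $N$ is large, then on all but an exponentially small fraction of the supports, almost every signal is determined among all $K$-sparse signals. The sparsity is in the standard basis, and the side lengths of the grid are arbitrary. Above density $1/2$, recovery fails on every support. As in unlabeled sensing, each hypothesis about the hidden support is reduced to a rank condition, which is then checked at one specially chosen assignment of the variables. We also show that recovery is locally stable under noise. The narrow range $K=N/2-o(N)$ and the complexity of recovery are left open.
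\end{abstract}

\section{Introduction}\label{sec:intro}

A diffraction experiment on a crystal records the magnitudes of the Fourier coefficients of the electron density and loses their phases \cite{ELB}. After discretization, the unit cell is a grid $G=\Z_{n_1}\times\dots\times\Z_{n_D}$ with $N$ points, and the density is a vector $x\in\R^G$. Knowing $|\widehat x|$ is the same as knowing the periodic autocorrelation
\begin{equation}\label{eq:auto}
a_x(d)=\sum_{s\in G}x(s)\,x(s+d),\qquad d\in G.
\end{equation}
Since $a_x(d)=a_x(-d)$, the data consist of about $N/2$ numbers, so prior information is needed. The usual prior is that the atoms occupy at most $K$ grid points, whose positions are unknown. The signals $s\mapsto\pm x(\pm s+h)$ have the same autocorrelation and sparsity as $x$, and we call them \emph{equivalent} to $x$.

Bendory and Edidin \cite{BE} asked for the largest density $K/N$ at which the data determine the signal up to equivalence. They conjectured that almost all $K$-sparse signals are determined whenever $K\le N/2$, on one-dimensional grids and in higher dimensions. They also gave a computational test, which confirms the conjecture for small $K$ and $N$. In this paper we prove that their threshold is correct on every grid.

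Two small examples in $\Z_N$, with $N\ge 8$, show what is involved. If $x$ has support $\{0,1,3\}$, then $a_x(1)=x(0)x(1)$, $a_x(2)=x(1)x(3)$ and $a_x(3)=x(0)x(3)$. These products give the three entries up to a common sign. On the support $\{0,1,2\}$ the lag $1$ occurs twice, and the inequivalent signals $(6,5,1)$ and $(3,7,2)$ both have autocorrelation values $62,35,6$ at the lags $0,1,2$. At a fixed positive density, each lag occurs a linear number of times on average. No single product $x(s)x(s')$ can then be read from the data, and the zero pattern of $a_x$ typically says nothing about the support.

A related problem appears in the work of Unnikrishnan, Haghighatshoar and Vetterli \cite{UHV} on unlabeled sensing. They show that $2K$ generic linear measurements determine a vector in $\R^K$ even when the order of the measurements is hidden. For each competing order, they place the true and the competing matrices side by side and arrange the rows along cycles and paths. They then prove that a determinant is a nonzero polynomial by giving one variable a dominant value, deleting the rows that it controls, and using induction. Our argument has a similar outline, with a hidden support in place of a hidden order. The two matrices are the Jacobians of \eqref{eq:auto} at the true signal and at a competitor. We arrange their rows along the cycles of a translation of $G$. Along such a cycle, the support and its mirror image compete for the same rows, and they leave rows to spare when the density is below $1/2$. A suitable assignment makes the spare rows negligible, and this forces any competitor to be equivalent to the true signal.

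The closest earlier result is due to Edidin and Suresh \cite{ES}. They prove generic uniqueness for $K\le\lfloor N/2\rfloor$ when the signal is sparse in a \emph{generic} basis. The standard basis is not covered, and it behaves differently: it admits the shift and reflection ambiguities, and it has exceptional supports. In the standard basis, Ghosh and Rigollet \cite{GR} obtain local uniqueness for signals with no repeated lags, and for symmetric signals with $K=O(N/\log^5N)$. Stability of the sparse periodic problem is studied in \cite{ZZ}, and signals over a finite alphabet in \cite{BEG}. The results of \cite{RCLV,JOH} concern the aperiodic autocorrelation, which carries twice as many measurements in one dimension. We know of no earlier uniqueness theorem for the standard basis that reaches density $1/2$.

Several ingredients are borrowed. The comparison of tangent spaces at a generic point comes from rigidity theory \cite{Con,GHT}, and its use with a hidden combinatorial structure comes from \cite{GTT}. Quadratic exponents are a known device for isolating one term of a determinant, used for Gabor frames in \cite{Mal}. Our elimination step is a form of the peeling decoder for erasure codes \cite{LMSS}. We also use the Gowers $U^3$ norm \cite{TV}.

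\medskip
\noindent\textit{Contributions}:
\begin{itemize}
\item We prove that at every fixed density in $(0,1/2)$, almost every signal on almost every support is determined by its Fourier magnitudes. The competing signals may have arbitrary supports of size at most $K$. Together with a dimension count, this identifies the critical density.
\item The result holds for all side lengths and in every fixed dimension. It follows from a deterministic condition on the support, which fails for an exponentially small fraction of supports.
\end{itemize}
We do not treat the ranges $K=o(N)$ and $K=N/2-o(N)$, and we do not give an efficient algorithm.

\medskip
\noindent\textit{Paper organization}: Section~\ref{sec:problem} states the main result. Section~\ref{sec:alg} describes an exhaustive recovery algorithm and reduces its analysis to linear algebra. The proof occupies Section~\ref{sec:proof}. Sections~\ref{sec:converse} and \ref{sec:stability} give the converse and local stability, and Section~\ref{sec:conc} lists open questions.

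\medskip
\noindent\textit{Notations and terminology}: For $S\subset G$, we write $\R^S$ and $\C^S$ for the signals that vanish outside $S$, and $1_S$ for the indicator of $S$. The unit mass at $s$ is $e_s$. The norm $\|\cdot\|$ is the maximum norm, and $\E_u$ is the average over $u\in G$. Intervals are intervals of integers. A property holds for \emph{generic} $x\in\C^S$ if it holds outside the zero set of a nonzero polynomial. Such a zero set meets $\R^S$ in a null set and contains no open subset of $\C^S$. We often use the fact that multiplication by an integer $j\neq0$ is at most $|j|^D$-to-one on $G$.

\section{Problem Statement and Main Result}\label{sec:problem}

Let $G$ be a product of $D$ finite cyclic groups, and let $N=|G|$. We say that $x\in\R^G$ is \emph{$K$-recoverable} if every $y\in\R^G$ with at most $K$ nonzero entries and $|\widehat y|=|\widehat x|$ is equivalent to $x$.

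\begin{theorem}[Main Result]\label{thm:main}
For every $D\ge1$ and $\eps\in(0,1/4)$ there are $\gamma>0$ and $N_0$ with the following property. Suppose that $N\ge N_0$ and
\[
\eps N\le K\le(1/2-\eps)N .
\]
Then for all but a fraction $e^{-\gamma N}$ of the $K$-element sets $S\subset G$, every $x\in\R^S$ outside the zero set of a nonzero polynomial is $K$-recoverable.
\end{theorem}

In particular, choose the support uniformly at random, and draw the nonzero entries from any joint density, for example one supported on positive values. The resulting signal is $K$-recoverable with probability at least $1-e^{-\gamma N}$. Section~\ref{sec:converse} shows that the constant $1/2$ cannot be increased, and that an exponentially small set of exceptional supports cannot be avoided in general.

\section{The Recovery Algorithm}\label{sec:alg}

The algorithm runs through all sets $S'\subset G$ with $|S'|\le K$. For each one it looks for a solution $y\in\R^{S'}$ of the quadratic system $a_y=a_x$, and it returns the first solution found. We must show that no candidate $S'$ produces an inequivalent solution. As there are finitely many candidates, each may be treated separately.

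Extend \eqref{eq:auto} to complex signals by the same formula, without conjugation. The differential of $x\mapsto a_x$ at $x$ is $B(x,\cdot)$, where $B$ is the symmetric bilinear map
\begin{equation}\label{eq:B}
B(x,z)(d)=\sum_{s\in G}z(s)\bigl(x(s+d)+x(s-d)\bigr).
\end{equation}
Thus $B(x,x)=2a_x$ and
\begin{equation}\label{eq:column}
B(y,e_s)(d)=y(s+d)+y(s-d).
\end{equation}
Let $\clX_S$ be the Zariski closure of $\{a_x:x\in\C^S\}$. It is an irreducible variety of dimension at most $|S|$. By Chevalley's theorem, the image of any nonempty Zariski open subset of $\C^S$ contains a dense Zariski open subset of $\clX_S$.

\begin{lemma}\label{lem:tangent}
Let $|S'|\le|S|=K$, and suppose that $B(x,\cdot)$ is injective on $\C^S$ for some $x\in\C^S$. Then one of the following holds.
\begin{enumerate}
\item For generic $x\in\C^S$ there is no $y\in\C^{S'}$ with $a_y=a_x$.
\item We have $\clX_{S'}=\clX_S$ and $|S'|=K$. For generic $x\in\C^S$ there is $y\in\C^{S'}$ with $a_y=a_x$, and every such $y$ satisfies
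\begin{equation}\label{eq:tangent}
B(y,\C^{S'})\subset B(x,\C^S).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $B(x,\cdot)$ is injective for generic $x$, so $\dim\clX_S=K$. If $\clX_S\not\subset\clX_{S'}$, the first case holds. Otherwise irreducibility and $\dim\clX_{S'}\le|S'|\le K$ give $\clX_{S'}=\clX_S$ and $|S'|=K$. The existence of $y$ then follows from Chevalley's theorem. For generic $x$, the point $a_x$ is a smooth point of $\clX_S$ with tangent space $B(x,\C^S)$. The differential at $y$ maps $\C^{S'}$ into this space.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We first single out a class of typical supports. For these we construct signals $x$ such that every vector in $B(x,\C^S)$ is negligible on a large, explicit set of lags. By \eqref{eq:column} and \eqref{eq:tangent}, a competitor must then satisfy many two-term linear relations. Table~\ref{tab:cases} shows how the cases are divided.

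\begin{table}[h]
\centering
\caption{The possible candidates $S'$}\label{tab:cases}
\begin{tabular}{|c|c|c|}
\hline
Candidate & Statement & Conclusion for generic $x$\\
\hline
$\clX_{S'}\ne\clX_S$ & Lemma~\ref{lem:tangent} & no solution\\
\hline
$S'$ is close to $S$ & Proposition~\ref{prop:close} & no solution other than $\pm x$\\
\hline
$\clX_{S'}=\clX_S$ & Proposition~\ref{prop:far} & a shift of $S'$ or $-S'$ is close to $S$\\
\hline
\end{tabular}
\end{table}

We fix constants, all depending only on $D$ and $\eps$, in the following order. Put $\alpha=\eps^3/10$ and $\beta=\alpha/2^{D+6}$. Choose positive integers $L$ and then $J$ such that
\begin{equation}\label{eq:LJ}
2\sum_{n\ge L}e^{-2\eps^2n}\le\beta,\qquad (1-\alpha)^J\le\beta,\qquad (1-4^{-L-1})^J\le\beta .
\end{equation}
Put $\eta=\eps\beta/(2J)$, and choose an integer $m\ge L$ such that
\begin{equation}\label{eq:m}
\sum_{n\ge m}n\,e^{-\eps^2n}\le\alpha\eta/10 .
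\end{equation}
Put $\ell=\lceil2m/\eps\rceil$ and $k=16J(2\ell+2m+1)$. Finally, let $\theta>0$ be sufficiently small in terms of these constants, and let $N$ be sufficiently large in terms of all of them. Write $\delta=K/N$. Fix $g\in G$ of maximal order, so that its order is at least $N^{1/D}$.

\subsection{Typical supports}

A \emph{probe} is a map $u\mapsto ju+h$ on $G$, with $j\in\{1,-1,2\}$ and $h\in G$. Let $|S|=K$ and $f=1_S$. We call $S$ \emph{typical} if, for any distinct probes $\psi_1,\dots,\psi_n$ with $n\le k$ and any $\Phi:\{0,1\}^n\to[-1,1]$,
\begin{equation}\label{eq:typical}
\bigl|\E_u\Phi\bigl(f(\psi_1(u)),\dots,f(\psi_n(u))\bigr)-\E\,\Phi(\xi_1,\dots,\xi_n)\bigr|\le\theta ,
\end{equation}
where the $\xi_i$ are independent Bernoulli$(\delta)$ variables. The next lemma is proved in Appendix~\ref{app:typical}.

\begin{lemma}\label{lem:typical}
All but a fraction $e^{-\gamma N}$ of the $K$-element subsets of $G$ are typical, where $\gamma=\gamma(D,\eps)>0$.
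\end{lemma}

From now on $S$ is a fixed typical set, and the argument is deterministic. Call $c\in G$ an \emph{anchor} if $c+ig\in S$ for all $|i|\le m$. For $c,d\in G$, define the \emph{load} of an interval $I$ by
\[
\nu_c(d,I)=\sum_{i\in I}\bigl(f(c+d+ig)+f(c-d-ig)\bigr).
\]
The load counts points of $S$ and of its reflection about $c$. Its typical size is $2\delta|I|\le(1-2\eps)|I|$. We need two kinds of lags.
\begin{itemize}
\item The lag $d$ is \emph{free} for $c$ if $\nu_c(d,I)<|I|$ whenever $0\in I\subset[-m,m]$. The set of free lags is denoted by $R_c$. Note that $R_c=-R_c$.
\item The lag $d$ is \emph{regular} for $c$ if the points $\pm(d+ig)$, $|i|\le\ell+m$, are all distinct, and $\nu_c(d,I)\le(1-\eps)|I|$ whenever $0\in I\subset[-\ell-m,\ell+m]$ and $|I|\ge m$.
\end{itemize}

Whether $d$ is free depends on two binary strings indexed by $[-m,m]$, namely $\xi_i=f(c+d+ig)$ and $\xi'_i=f(c-d-ig)$. It is free exactly when $\xi_0=\xi_0'=0$ and, for each $1\le n\le m$, the sums of $\xi_i+\xi_i'$ over $[1,n]$ and over $[-n,-1]$ are at most $n$. We then also call the pair $(\xi,\xi')$ free. Let $r$ be the probability that two independent Bernoulli$(\delta)$ strings form a free pair. For a real function $F$ on $G$, recall that
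\[
\|F\|_{U^3}^8=\E_{d,h_1,h_2,h_3}\prod_{\omega\in\{0,1\}^3}F(d+\omega\cdot h).
\]

\begin{lemma}\label{lem:counts}
We have $r\ge\alpha$, and there are at least $\eps^{2m+1}N/2$ anchors. Moreover, the following hold for every $c\in G$.
\begin{enumerate}
\item[(i)] At most $\alpha\eta N/5$ lags fail to be regular for $c$.
\item[(ii)] For each $u\ne c$, at least $\alpha N$ lags $d\in R_c$ satisfy $u+d\in S$ and $u+2d\notin S$.
\item[(iii)] $\|1_{R_c}-r\|_{U^3}\le(2\theta)^{1/8}$, and $|\E_uf(u)\chi(u)|\le\sqrt{2\theta}$ for every nontrivial character $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For independent bits, the walk with steps $\xi_i+\xi_i'-1$ moves up with probability $\delta^2$ and down with probability $(1-\delta)^2$. By the gambler's ruin formula, it stays nonpositive forever with probability $q=1-\delta^2/(1-\delta)^2\ge2\eps$. Hence $r\ge(1-\delta)^2q^2\ge\eps^2\ge\alpha$. The count of anchors is immediate from \eqref{eq:typical}.

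(i) By Hoeffding's inequality, a sum of $2n$ independent bits exceeds $(1-\eps)n$ with probability at most $e^{-\eps^2n}$. There are $n$ intervals of length $n$ containing $0$. By \eqref{eq:m} and \eqref{eq:typical}, the load condition fails for at most $(\alpha\eta/10+\theta)N$ lags. The distinctness condition fails for at most $2^D(4\ell+4m+1)$ lags.

(ii) Regard all the bits involved as functions of $d$. The probe $u+2d$ differs from the others. The probe $u+d$ also differs from the others unless $u=c+ig$ with $0<|i|\le m$, in which case its bit is $\xi_i$. If it differs, the probability of the event for independent bits is $\delta(1-\delta)r$. Otherwise we may assume $i>0$ by symmetry. We require $\xi_0=\xi'_0=0$, that the walk to the left stays nonpositive, and that the bit at $u+2d$ is $0$. If $i=1$, we also require $(\xi_1,\xi_1')=(1,0)$ and that the walk started at index $2$ stays nonpositive. If $i\ge2$, we require $\xi_1=\xi_1'=0$ and $\xi_i=1$, and that the walk started at index $2$, with $\xi_i$ replaced by $0$, stays nonpositive. These requirements imply the event. In all cases its probability is at least $\delta(1-\delta)^5q^2\ge\eps^3/8$. Now apply \eqref{eq:typical}.

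(iii) For all but a fraction $O_m(1/N)$ of the triples $h$, the $16(2m+1)$ probes that decide whether the eight lags $d+\omega\cdot h$ are free are distinct. For these triples the average over $d$ is at most $\theta$ in absolute value. This gives the first bound. Next, \eqref{eq:typical} gives $|a_f(h)-\delta^2N|\le\theta N$ for $h\neq0$. Hence
\[
\Bigl|\sum_uf(u)\chi(u)\Bigr|^2=\sum_h\bigl(a_f(h)-\delta^2N\bigr)\chi(h)\le\theta N^2+N\le2\theta N^2 .\qedhere
\]
\end{proof}

\subsection{A special assignment}

Let $Q^*\subset Q\subset G$ with $Q^*$ nonempty, and let $\sigma>0$. We call a linear map $F:V\to\C^Q$ \emph{$\sigma$-thin on $Q^*$} if
\[
\max_{d\in Q^*}|(Fz)(d)|<\sigma\|Fz\|\qquad\text{for all } z\in V\setminus\{0\}.
\]
A thin map is injective. By compactness of the unit sphere, thinness is preserved under small perturbations of $F$, and of $V$ within a larger space. The goal of this subsection is the following statement.

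\begin{proposition}\label{prop:thin}
For every anchor $c$ there is a set $R_c^*\subset R_c$ with $|R_c\setminus R_c^*|\le\eta N$ such that, for every $\sigma>0$, the map $B(x,\cdot):\C^S\to\C^G$ is $\sigma$-thin on $R_c^*$ for all $x$ in some nonempty open subset of $\C^S$.
\end{proposition}

We translate $S$ so that $c=0$ and write $R=R_0$. The signal $x$ is built in two stages. The first stage disposes of almost all the columns $s\in S$ of the Jacobian. It uses the signal
\[
x_\lambda=\sum_{|j|\le m}\lambda^{2j^2-j}\,e_{jg}\in\C^S,\qquad \lambda>0,
\]
which tends to $e_0$ as $\lambda\to0$.

\begin{lemma}\label{lem:band}
Let $d$ be regular for $0$.
\begin{enumerate}
\item[(a)] For all small $\lambda$, every $z\in\C^S$ with $B(x_\lambda,z)=0$ has $z(d)=0$.
\item[(b)] If $d$ is also free, then $|v(d)|\le o(1)\|v\|$ as $\lambda\to0$, uniformly over $v\in B(x_\lambda,\C^S)$.
\end{enumerate}
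\end{lemma}

\begin{proof}
Consider the rows $d+ig$, $|i|\le\ell$, of the matrix of $B(x_\lambda,\cdot)$, and label them by $i$. By \eqref{eq:B}, they involve only the columns $s=\pm(d+jg)\in S$ with $|j|\le\ell+m$. Give such a column the \emph{index} $j$ and the \emph{position} $P=j\mp1/4$. The positions are distinct, and the number of columns with index in $I$ is the load $\nu(I):=\nu_0(d,I)$. Up to a common factor $\lambda^{-1/8}$, the resulting matrix $M$ has entries
\[
M_{i,P}=\begin{cases}\lambda^{2(P-i)^2},&|P-i|\le m+1/4,\\ 0,&\text{otherwise.}\end{cases}
\]
Join a row to a column when the entry is nonzero, and give this edge the cost $2(P-i)^2$.

Suppose that a matching joins $P$ to $i$ and $P'$ to $i'$, where $P<P'$ and $i>i'$. Exchanging the partners does not increase the larger of the two distances, so it gives another matching. It lowers the cost by $4(P'-P)(i-i')>0$. Therefore a square submatrix that has a perfect matching has exactly one of least cost, namely the increasing one. This cost is the exponent of the leading term of the determinant as $\lambda\to0$. In particular, for small $\lambda$, a set of columns is independent if and only if it can be matched into the rows.

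(a) Suppose $z(d)\ne0$. Then the column $d$, which has index $0$, belongs to a minimal dependent set $Z$ of columns of $M$. By Hall's theorem, the set $\Gamma$ of rows adjacent to $Z$ satisfies $|\Gamma|<|Z|$. Each column is adjacent to a nonempty interval of rows, so $\Gamma$ is an interval by minimality. Let $I$ be the smallest interval containing the indices of $Z$. Then $0\in I$, and $\Gamma$ contains both $[-m,m]$ and $I\cap[-\ell,\ell]$. Thus
\[
2|I|\ge\nu(I)>\max\bigl(2m+1,\ |I\cap[-\ell,\ell]|\bigr),
\]
and so $|I|>m$. If $I\subset[-\ell,\ell]$, then $\nu(I)>|I|$. Otherwise $|I|>\ell\ge2m/\eps$, and $\nu(I)>|I|-2m>(1-\eps)|I|$. Both cases contradict regularity.

(b) Let $Z$ be a set of columns that is a basis of the column space of $M$ for small $\lambda$. Take any matching of $Z$ into the rows of least total cost, and let $U$ be the set of rows that it uses. We claim that $0\notin U$.

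Suppose otherwise, and let $I$ be the maximal interval in $U$ that contains $0$. If $I$ contains $\ell$ or $-\ell$, then $|I|>\ell$. The columns matched into $I$ have indices in $I^+=I+[-m,m]$, so $\nu(I^+)\ge|I^+|-2m>(1-\eps)|I^+|$. This contradicts regularity. In the remaining case, the two rows next to $I$ exist and are unused. A column matched into $I$ with index outside $I$ could be moved to one of them at a lower cost. Hence $\nu(I)\ge|I|$. This contradicts freeness if $|I|\le m$ and regularity if $|I|>m$, which proves the claim.

So every matching of $Z$ that uses row $0$ costs strictly more than the minimum. By Cramer's rule, row $0$ of $M$ is a combination of the rows $i\in U$ with coefficients
\[
\pm\det M_{(U\setminus\{i\})\cup\{0\},\,Z}\big/\det M_{U,Z}.
\]
These coefficients tend to $0$ with $\lambda$, and (b) follows.
\end{proof}

The second stage removes the remaining kernel by successive small perturbations. The next lemma describes a single perturbation.

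\begin{lemma}\label{lem:glue}
Let $Q^*\subset Q'\subset Q$, and let $A,H:V\to\C^Q$ be linear maps.
\begin{enumerate}
\item[(a)] Let $T\subset\C^Q$ be a subspace whose vectors vanish on $Q'$, and let $\clN\subset V$ be a subspace on which $z\mapsto(Hz)|_{Q'}$ is $\sigma$-thin on $Q^*$. Then the map $(v,z)\mapsto v+Hz$ on $T\oplus\clN$ is $\sigma$-thin on $Q^*$.
\item[(b)] If the map $(v,z)\mapsto v+Hz$ on $A(V)\oplus\ker A$ is $\sigma$-thin on $Q^*$, then so is $A+\tau H$ for all small $\tau\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $v+Hz$ agrees with $Hz$ on $Q'$. This gives the required inequality when $z\ne0$. When $z=0$, its left side is zero. For (b), write $V=V_1\oplus\ker A$. Then
\[
(A+\tau H)(z_1+z_0/\tau)=Az_1+Hz_0+\tau Hz_1\qquad(z_1\in V_1,\ z_0\in\ker A).
\]
As $\tau\to0$, the right side converges to a $\sigma$-thin map of $(z_1,z_0)$.
\end{proof}

\begin{lemma}\label{lem:peel}
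Let $Q\subset R$ and $C\subset S\setminus\{0\}$ satisfy
\begin{equation}\label{eq:potential}
|R\setminus Q|+(4/\alpha)|C|\le\eta N .
\end{equation}
Then there is $Q^*\subset Q$ with $|R\setminus Q^*|\le\eta N$ such that, for every $\sigma>0$, there is $x\in\C^S$ for which the map $z\mapsto B(x,z)|_Q$ on $\C^C$ is $\sigma$-thin on $Q^*$.
\end{lemma}

\begin{proof}
We use induction on $|C|$. If $C$ is empty, take $Q^*=Q$. Otherwise, call $b\in S$ \emph{good} for $s\in C$ if $b-s\in Q$ and $2b-s\notin C$. By Lemma~\ref{lem:counts}(ii), at least $\alpha N$ points $b\in S$ have $b-s\in R$. By \eqref{eq:potential}, at least $(\alpha-\eta-2^D\eta)N\ge\alpha N/2$ of them are good for $s$. By averaging, some $b\in S$ is good for every member of a set $C_1\subset C$ with $|C_1|\ge\alpha|C|/2$.

Define $A:\C^C\to\C^Q$ by $Az=B(e_b,z)|_Q$, so that $(Az)(d)=z(b+d)+z(b-d)$. For $s\in C_1$ we have $(Az)(b-s)=z(s)$. Hence $\ker A\subset\C^{C'}$, where $C'=C\setminus C_1$. Also, the image of $A$ vanishes on
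\[
Q'=Q\setminus\bigl((C-b)\cup(b-C)\bigr).
\]
Since $|Q\setminus Q'|\le2|C|\le(4/\alpha)|C_1|$, the pair $(Q',C')$ satisfies \eqref{eq:potential}. The induction hypothesis gives $Q^*\subset Q'$ and, for each $\sigma$, a signal $x'$. Apply both parts of Lemma~\ref{lem:glue} with $Hz=B(x',z)|_Q$, $T=A(\C^C)$ and $\clN=\ker A$. It follows that $x=e_b+\tau x'$ works for small $\tau\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $T_\lambda$ and $\clN_\lambda$ be the image and kernel of $B(x_\lambda,\cdot)$ on $\C^S$. Choose a sequence $\lambda\to0$ along which their dimensions are constant and they converge to subspaces $T$ and $\clN$. Let $W$ be the set of lags that are not regular, and put
\[
Q=R\setminus W,\qquad C=(S\cap W)\setminus\{0\}.
\]
By Lemma~\ref{lem:band}(b), the vectors in $T$ vanish on $Q$. By Lemma~\ref{lem:band}(a), the vectors in $\clN$ are supported on $S\cap W$. They also vanish at $0$, because $B(x_\lambda,z)(0)=2\sum_sx_\lambda(s)z(s)$ and $x_\lambda\to e_0$. Thus $\clN\subset\C^C$.

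By Lemma~\ref{lem:counts}(i), the pair $(Q,C)$ satisfies \eqref{eq:potential}. Let $R_0^*$ be the set $Q^*$ given by Lemma~\ref{lem:peel}. For a given $\sigma$, let $x'$ be the corresponding signal. By Lemma~\ref{lem:glue}(a), the map $(v,z)\mapsto v+B(x',z)$ from $T\oplus\clN$ to $\C^G$ is $\sigma$-thin on $R_0^*$. The same then holds on $T_\lambda\oplus\clN_\lambda$ for some $\lambda$ in the sequence. By Lemma~\ref{lem:glue}(b), the signal $x=x_\lambda+\tau x'$ has the required property for small $\tau\ne0$, and so does every signal near it.
\end{proof}

In particular, the hypothesis of Lemma~\ref{lem:tangent} holds for $S$.

\subsection{The candidate support is close to $S$}

\begin{proposition}\label{prop:close}
Let $|S'|\le K$ and $|S\triangle S'|\le8\beta N$. Then for generic $x\in\C^S$, every $y\in\C^{S'}$ with $a_y=a_x$ equals $x$ or $-x$.
\end{proposition}

\begin{proof}
For $x\in\C^S$ such that $B(x,\cdot)$ is injective on $\C^S$, put
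\[
\clK(x)=\bigl\{y\in\C^{S\cup S'}:\ B(y,e_s)\in B(x,\C^S)\ \text{for all } s\in S\cap S'\bigr\}.
\]
This space contains $x$. For generic $x$, Lemma~\ref{lem:tangent} shows that it also contains every $y\in\C^{S'}$ with $a_y=a_x$. Since $a_x\ne0$, it suffices to prove that $\dim\clK(x)\le1$ for generic $x$.

The space $\clK(x)$ is isomorphic to the solution space of the linear system $B(y,e_s)=B(x,z_s)$, $s\in S\cap S'$, in the unknowns $y$ and $z_s\in\C^S$. The coefficients are polynomials in $x$. So $\dim\clK(x)\le1$ says that some minor is nonzero, and we need only one $x$ with this property.

Suppose that there is none. Fix an anchor $c$, and choose $x_n$ as in Proposition~\ref{prop:thin} with $\sigma=1/n$. Then there is $y_n\in\clK(x_n)$ with $y_n(c)=0$ and $\|y_n\|=1$. By thinness, $|B(y_n,e_s)(d)|\le2/n$ for $s\in S\cap S'$ and $d\in R_c^*$. A subsequence converges to a nonzero $y\in\C^{S\cup S'}$ with $y(c)=0$ and
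\begin{equation}\label{eq:twoterm}
y(s+d)+y(s-d)=0\qquad(s\in S\cap S',\ d\in R_c^*).
\end{equation}
Let $u\ne c$. By Lemma~\ref{lem:counts}(ii), the number of $d\in R_c^*$ with $u+d\in S\cap S'$ and $u+2d\notin S\cup S'$ is at least
\[
\bigl(\alpha-\eta-8\beta(1+2^D)\bigr)N>0 .
\]
For such a lag, \eqref{eq:twoterm} with $s=u+d$ gives $y(u)=0$. Thus $y=0$, a contradiction.
\end{proof}

\subsection{The candidate support is arbitrary}

Throughout this subsection, $|S'|=K$ and $\clX_{S'}=\clX_S$. Write $f'=1_{S'}$. We have made no assumption of typicality on $S'$, but it inherits the Fourier bound from $S$.

\begin{lemma}\label{lem:homometric}
We have $a_{f'}=a_f$. Consequently $|\E_uf'(u)\chi(u)|\le\sqrt{2\theta}$ for every nontrivial character $\chi$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:close} with the candidate $S$ itself. By Chevalley's theorem, every point of a dense Zariski open subset of $\clX_S$ has exactly two preimages $\pm x$ in $\C^S$. Choose real signals $y_n\in\R^{S'}$ tending to $f'$ such that each $a_{y_n}$ lies in this subset, and let $\pm x_n$ be the preimages. Since $a_{y_n}$ is real, the complex conjugate of $x_n$ is also a preimage. Hence $x_n$ is real or purely imaginary. It is real because $\sum_sx_n(s)^2=\sum_sy_n(s)^2>0$.

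The $x_n$ are therefore bounded, and a limit point $x\in\R^S$ satisfies $a_x=a_{f'}$. Evaluating at lag $0$ and summing over all lags gives $\sum_sx(s)^2=K$ and $(\sum_sx(s))^2=K^2$. This is the case of equality in the Cauchy--Schwarz inequality on $S$, so $x=\pm f$. The second claim follows from Lemma~\ref{lem:counts}(iii).
\end{proof}

\begin{lemma}\label{lem:avoid}
For every anchor $c$ there is $t_c\in G$ with $|S'\cap(t_c+R_c)|\le2\eta N$.
\end{lemma}

\begin{proof}
For each $n$, choose $x_n$ in the open set of Proposition~\ref{prop:thin} with $\sigma=1/n$, and generic in the sense of Lemma~\ref{lem:tangent}. That lemma gives a nonzero $y_n\in\C^{S'}$ satisfying \eqref{eq:tangent}. Normalize it and pass to a limit, as in the proof of Proposition~\ref{prop:close}. We obtain a nonzero $y\in\C^{S'}$ with $y(s+d)+y(s-d)=0$ for all $s\in S'$ and $d\in R_c^*$. Its support $Y\subset S'$ therefore satisfies
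\begin{equation}\label{eq:closure}
u\in Y,\quad d\in R_c^*,\quad u+d\in S'\quad\Longrightarrow\quad u+2d\in Y .
\end{equation}
We show that $Y$ is small. Put $\mu=|Y|/N$ and
\[
\Lambda=\E_{u,d}\,1_{R_c}(d)\,1_Y(u)\,f'(u+d)\bigl(1-f'(u+2d)\bigr).
\]
By \eqref{eq:closure}, only lags in $R_c\setminus R_c^*$ contribute, so $\Lambda\le\eta\mu$.

For a lower bound, we use the generalized von Neumann inequality \cite[Ch.~11]{TV} in the form
\[
\bigl|\E_{u,d}F(d)F_0(u)F_1(u+d)F_2(u+2d)\bigr|\le\|F\|_{U^3}\qquad\text{for real functions with } \|F_i\|\le1 .
\]
To see that it holds in every $G$, replace $(u,d)$ by $(u-h_1-2h_2,\ d+h_0+h_1+h_2)$ and average over $h_0,h_1,h_2$. The factor $F_i$ does not depend on $h_i$, so three applications of the Cauchy--Schwarz inequality remove these factors. By Lemma~\ref{lem:counts}(iii), we may thus replace $1_{R_c}$ by $r$ in $\Lambda$, with an error of at most $(2\theta)^{1/8}$.

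Next, expand $f'-\delta$ in characters. Lemma~\ref{lem:homometric}, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\bigl|\E_{u,s}\,1_Y(u)f'(s)(f'-\delta)(2s-u)\bigr|\le\sqrt{2\theta}\sum_\chi\bigl|\E_u1_Y(u)\chi(-u)\bigr|\,\bigl|\E_sf'(s)\chi(2s)\bigr|\le2^{D/2}\sqrt{2\theta},
\]
since $\chi\mapsto\chi^2$ is at most $2^D$-to-one. Therefore
\[
\eta\mu\ge\Lambda\ge r\delta(1-\delta)\mu-(2\theta)^{1/8}-2^{D/2}\sqrt{2\theta}.
\]
We have $r\delta(1-\delta)\ge\alpha\eps/2\ge2\eta$. As $\theta$ is small, it follows that $\mu\le2^{-D}\eta$.

Take any $t_c\in Y$. By \eqref{eq:closure}, at most $2^D|Y|\le\eta N$ lags $d\in R_c^*$ satisfy $t_c+d\in S'$. At most $\eta N$ further lags lie in $R_c\setminus R_c^*$.
\end{proof}

\begin{proposition}\label{prop:far}
There are a sign and an element $h\in G$ such that $|S\triangle(\pm S'+h)|\le8\beta N$.
\end{proposition}

\begin{proof}
For each anchor $c$, put $h_c=c-t_c$ and $h_c'=c+t_c$. A point $u$ belongs to $t_c+R_c$ exactly when the two strings
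\begin{equation}\label{eq:strings}
\bigl(f(u+h_c+ig)\bigr)_{|i|\le m},\qquad\bigl(f(-u+h_c'-ig)\bigr)_{|i|\le m}
\end{equation}
form a free pair. Call two elements of $G$ \emph{near} if their difference is $ig$ for some $|i|\le2m$.

Suppose that there are $J$ anchors such that no two of their $h_c$ are near and no two of their $h_c'$ are near. Then all the probes in \eqref{eq:strings} for these anchors are distinct. By \eqref{eq:typical}, the $J$ sets $t_c+R_c$ cover all but $((1-r)^J+\theta)N$ points. By Lemma~\ref{lem:avoid} and \eqref{eq:LJ},
\[
K=|S'|\le(\beta+\theta+2J\eta)N\le3\beta N<\eps N,
\]
which is false.

So a maximal family of this kind has fewer than $J$ members. For every anchor $c$, either $h_c$ or $h_c'$ is near the corresponding element for one of these members. Hence a fraction at least $1/(2J(4m+1))$ of all anchors share the same value of $h_c$, or share the same value of $h_c'$. Since $R_c=-R_c$, we may replace $S'$ by $-S'$ and each $t_c$ by $-t_c$, which exchanges the two cases. We may therefore assume that these anchors have $h_c=h$, and so $h_c'=2c-h$. Their number is linear in $N$, so we can select $J$ of them such that no two of their $h_c'$ are near.

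For the selected anchors, the first string in \eqref{eq:strings} is common to all. The $J$ second strings use probes distinct from those of the first string and from each other. Consider the corresponding independent Bernoulli strings $\xi$ and $\xi^{(1)},\dots,\xi^{(J)}$. Call a string \emph{light} if its sums over $[1,n]$ and over $[-n,-1]$ are at most $n/2$ for all $L\le n\le m$. By Hoeffding's inequality and \eqref{eq:LJ}, a string is light with probability at least $1-\beta$. Setting bits to zero preserves lightness. So a string is light and zero on $[-L,L]$ with probability at least $2^{-2L-1}(1-\beta)\ge4^{-L-1}$.

If $\xi^{(j)}$ has these two properties, and $\xi$ is light with $\xi_0=0$, then $(\xi,\xi^{(j)})$ is free. Thus the probability that $\xi_0=0$ and none of the $J$ pairs is free is at most $\beta+(1-4^{-L-1})^J\le2\beta$. By \eqref{eq:typical}, all but $(2\beta+\theta)N$ of the points $u$ with $u+h\notin S$ lie in one of the $J$ sets $t_c+R_c$. Lemma~\ref{lem:avoid} now gives
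\[
|(S'+h)\setminus S|\le(2\beta+\theta+2J\eta)N\le4\beta N .
\]
Since $|S'|=|S|$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:typical}, we may assume that $S$ is typical. Fix $S'$ with $|S'|\le K$. By Proposition~\ref{prop:thin}, Lemma~\ref{lem:tangent} applies. In its first case, a generic $x$ has no competitor on $S'$. In its second case, Proposition~\ref{prop:far} gives a set $S''=\pm S'+h$ with $|S\triangle S''|\le8\beta N$. Any $y\in\R^{S'}$ with $a_y=a_x$ is equivalent to a signal on $S''$ with the same autocorrelation. For generic $x$, that signal is $\pm x$ by Proposition~\ref{prop:close}. The product of the exceptional polynomials, taken over the finitely many $S'$, is the polynomial required in the theorem.
\end{proof}

\section{Converse result for the critical density}\label{sec:converse}

The following dimension count is due to Bendory and Edidin \cite{BE}. We include it to complete the determination of the threshold.

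\begin{proposition}\label{prop:converse}
If $K>N/2+2^{D-1}$, then for every $K$-element set $S$, almost every $x\in\R^S$ fails to be $K$-recoverable.
\end{proposition}

\begin{proof}
Autocorrelations lie in the space of even functions on $G$, whose dimension is at most $(N+2^D)/2<K$. Outside a null set, the differential of $x\mapsto a_x$ on $\R^S$ has locally constant rank, and this rank is less than $K$. The fiber through such a point has positive dimension, whereas only finitely many signals are equivalent to $x$.
\end{proof}

Some supports must be excluded below the threshold as well. Suppose that $G$ has a subgroup $G_0$ of order $3$, and that $S$ is a union of its cosets. The filter $w=e_0-\frac23 1_{G_0}$ has $|\widehat w|=1$, and convolution with $w$ preserves $\R^S$. For $s\in S$, the entry $(w*x)(s)$ depends on three entries of $x$, so $w*x$ is not equivalent to $x$ for generic $x$. When $3$ divides $K$, such supports form a fraction at least $2^{-N}$ of all supports. The exceptional fraction in Theorem~\ref{thm:main} is therefore optimal in general, apart from the value of $\gamma$.

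\section{Local stability under additive noise}\label{sec:stability}

Suppose that we observe $a_x+w$, where $w$ is an arbitrary noise vector. Let $y$ minimize $\|a_y-a_x-w\|$ over the real signals with at most $K$ nonzero entries. A minimizer exists because $a_y(0)=\sum_sy(s)^2$.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:main}, let $S$ be typical. For almost every $x\in\R^S$ there are $\kappa,\rho>0$ such that, whenever $\|w\|\le\rho$, every minimizer is equivalent to a signal $y$ with $\|y-x\|\le\kappa\|w\|$.
\end{proposition}

\begin{proof}
Almost every $x\in\R^S$ is $K$-recoverable, has $K$ nonzero entries, and makes $B(x,\cdot)$ injective on $\R^S$. Every minimizer satisfies $\|a_y-a_x\|\le2\|w\|$. By compactness and recoverability, as $w\to0$ the minimizers approach the finite set of signals equivalent to $x$. We may thus assume that $y$ is close to $x$, which forces its support to be $S$. Now $a_y-a_x=B(x,y-x)+a_{y-x}$. The norm of the first term is at least a positive constant times $\|y-x\|$, and the second term is $O(\|y-x\|^2)$.
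\end{proof}

\section{Conclusions}\label{sec:conc}

On periodic grids of any fixed dimension, the critical density for generic crystallographic phase retrieval is $1/2$. Below it, the Fourier magnitudes determine both the support and the values of almost every signal on almost every support. Above it, recovery fails even when the support is known.

Three questions remain. Our assignment uses a linear number of spare lags, so it does not decide whether almost all supports remain recoverable up to $K=\lfloor N/2\rfloor$, as predicted in \cite{BE}. The stability constants above depend on the signal, and we have no useful bound on them near the threshold. Finally, the argument gives no way to avoid the exhaustive search over supports.

\begin{thebibliography}{99}

\bibitem{ELB} V.~Elser, T.-Y. Lan, and T.~Bendory, ``Benchmark problems for phase retrieval,'' arXiv:1706.00399, 2017.

\bibitem{BE} T.~Bendory and D.~Edidin, ``Toward a mathematical theory of the crystallographic phase retrieval problem,'' \emph{SIAM J. Math. Data Sci.}, vol.~2, no.~3, pp.~809--839, 2020.

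\bibitem{UHV} J.~Unnikrishnan, S.~Haghighatshoar, and M.~Vetterli, ``Unlabeled sensing with random linear measurements,'' arXiv preprint, Dec.~2015; \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{ES} D.~Edidin and A.~Suresh, ``The generic crystallographic phase retrieval problem,'' arXiv:2307.06835, 2023.

\bibitem{GR} S.~Ghosh and P.~Rigollet, ``Sparse multi-reference alignment: Phase retrieval, uniform uncertainty principles and the beltway problem,'' arXiv:2106.12996, 2021.

\bibitem{ZZ} R.~Zhang and H.~Zhang, ``Stability of sparse crystallographic phase retrieval,'' arXiv:2611.40405, 2026.

\bibitem{BEG} T.~Bendory, D.~Edidin, and I.~Gonzalez, ``Finite alphabet phase retrieval,'' arXiv:2301.10647, 2023.

\bibitem{RCLV} J.~Ranieri, A.~Chebira, Y.~M. Lu, and M.~Vetterli, ``Phase retrieval for sparse signals: Uniqueness conditions,'' arXiv preprint, 2013.

\bibitem{JOH} K.~Jaganathan, S.~Oymak, and B.~Hassibi, ``Sparse phase retrieval: Uniqueness guarantees and recovery algorithms,'' arXiv:1311.2745, 2013.

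\bibitem{Con} R.~Connelly, ``Generic global rigidity,'' \emph{Discrete Comput. Geom.}, vol.~33, pp.~549--563, 2005.

\bibitem{GHT} S.~J. Gortler, A.~D. Healy, and D.~P. Thurston, ``Characterizing generic global rigidity,'' \emph{Amer. J. Math.}, vol.~132, pp.~897--939, 2010.

\bibitem{GTT} S.~J. Gortler, L.~Theran, and D.~P. Thurston, ``Generic unlabeled global rigidity,'' \emph{Forum Math. Sigma}, vol.~7, 2019.

\bibitem{Mal} R.-D. Malikiosis, ``A note on Gabor frames in finite dimensions,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~38, pp.~318--330, 2015.

\bibitem{LMSS} M.~G. Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~A. Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~569--584, 2001.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{McD} C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, pp.~148--188.

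\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:typical}}\label{app:typical}

We use McDiarmid's inequality \cite{McD}. If a function of $N$ independent variables changes by at most $b$ when one variable is changed, then it deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/(Nb^2))$.

First let the bits $f(s)$, $s\in G$, be independent Bernoulli$(\delta)$ variables. Put $\theta'=2^{-k}\theta$. It suffices to prove \eqref{eq:typical} with error $\theta'$ when $\Phi$ is the indicator of a single binary pattern. Fix the pattern and the distinct probes $\psi_1,\dots,\psi_n$.

Two distinct probes agree at no more than $3^D$ points. So for all but $k^23^D$ values of $u$, the bits $f(\psi_i(u))$ are independent. For large $N$, the mean of the average over $u$ is therefore within $\theta'/2$ of the probability of the pattern. Each probe is at most $2^D$-to-one, so changing one bit of $f$ changes the average by at most $k2^D/N$. The error thus exceeds $\theta'$ with probability at most
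\[
2\exp\bigl(-\theta'^2N/(2k^24^D)\bigr).
\]
There are at most $k(6N)^k$ choices of the probes and the pattern.

Finally, condition on $\sum_sf(s)=K$. Since $K=\delta N$ is a mode of the binomial distribution, this event has probability at least $1/(N+1)$, and the conditional law of the support is uniform on the $K$-element sets. The fraction of these sets that are not typical is at most
\[
2k(6N)^k(N+1)\exp\bigl(-\theta'^2N/(2k^24^D)\bigr).
\]
For large $N$ this is at most $e^{-\gamma N}$, with $\gamma=\theta'^2/(4^{D+1}k^2)$. \hfill$\square$

\end{document}
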